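# The giant component of a random chord diagram with a prescribed number of crossings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Acan and Pittel asked for the analogues of the Erdős–Rényi thresholds for a uniformly random chord diagram with $n$ chords and $m$ crossings. We show that the giant component appears at $m=\pi^{-2}n(\log n+3\log\log n+O(1))$, and that in this window the component sizes converge to the Aldous–Pitman fragmentation. We also find the thresholds for small components and the limiting probability of connectedness, and we count the diagrams asymptotically from $m\gg n$ up to $m=\binom n2-\varepsilon n$. The main tool is Rubey's encoding of matchings by partially directed walks in a wedge, which turns the number of crossings into a nearest-neighbour statistic.

## 1. Introduction

A *chord diagram* of size $n$ is a perfect matching of $2n$ labelled points on a circle. Its *components* are those of the graph in which two chords are adjacent when they cross. Let $L_1\ge L_2\ge\cdots$ be their numbers of chords, padded with zeros. Let $T_{n,m}$ count the diagrams of size $n$ with $m$ crossings, and let $\mathbb U$ be the uniform law on them. "Whp" means with probability tending to $1$ as $n\to\infty$.

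### Previous results

Without a constraint on crossings, a random diagram is connected with probability tending to $1/e$ [SE]. Flajolet and Noy [FN] showed that whp it consists of one component and some isolated chords, and that its number of crossings is asymptotically normal. Paguyo [Pa] gave a rate of convergence. For fixed $m$, see [FN, PR].

For growing $m$, the best results I know are those of Acan and Pittel [AP]. With $q=m/(m+n)$, they proved
$$T_{n,m}\sim \mathrm{Cat}_n\binom{n+m-1}{m}\,\vartheta(q),\qquad \vartheta(q)=\prod_{j\ge1}(1-q^j)^3, \tag{1}$$
for $m\le \frac2{\pi^2}n(\log n-\frac32\log\log n-\omega(1))$. They called the extension even to $m=\Theta(n\log n)$ "a hard open problem".

They asked for the giant-component and connectedness thresholds, and proved that whp $L_1=O(\log n)$ for $m\le n/14$. They conjectured that $m\approx n^{3/2}$ is the threshold for $L_2$ to be bounded. They also state that a component of linear size exists whp whenever $m/(n\log n)$ has a limit in $(0,2/\pi^2)$. We return to that statement below.

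### New results

Let $Z_1,Z_2,\dots$ be independent standard normal variables. For $t>0$ put
$$V_i(t)=\frac{t^2}{t^2+Z_1^2+\dots+Z_{i-1}^2}-\frac{t^2}{t^2+Z_1^2+\dots+Z_i^2}.$$
These numbers sum to $1$. They are the masses, in size-biased order, of the pieces of the Brownian continuum random tree cut at rate $t$ [AlP].

**Theorem 1.** Write $m=\pi^{-2}n(\log n+3\log\log n+\alpha_n)$, where $0\le m\le\binom n2$. Under $\mathbb U$:

* **(a)** If $\alpha_n\to-\infty$, then $L_1/n\to0$ in probability.
* **(b)** If $\alpha_n\to\alpha\in\mathbb R$, then $(L_i/n)_{i\ge1}$ converges in law in $\ell^1$ to the decreasing rearrangement of $(V_i(t))_{i\geq1}$, where $t=8\pi^{-3/2}e^{-\pi^2/4-\alpha/2}$.
* **(c)** If $\alpha_n\to+\infty$, then $L_1/n\to1$ in probability.
* **(d)** If $m=O(n)$, then whp $L_1=O(\log n)$. If $\pi^2m/(n\log n)\to\gamma$, then whp $L_1=n^{\gamma+o(1)}$ when $0\le\gamma<1$, and whp $L_2=n^{2-\gamma+o(1)}$ when $1<\gamma<2$.

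Thus the linear-size statement of [AP] is true for limits above $1/\pi^2$, but **false for limits below $1/\pi^2$**. The refutation can be checked on its own: it needs only the tree encoding of Section 5, Lemma 7 and formula (1). The only result of [AP] used in our proofs is (1) for $m=O(n)$.

The other theorems need some notation. For $x>0$ let $(S,C)=(\sin,\cos)$, and for $x<0$ let $(S,C)=(\sinh,\cosh)$. Let $u=u(x)>0$ solve $2uS(u)/C(u)=|x|$, with $u<\pi/2$ if $x>0$. Put
$$\Lambda(x)=\frac{u}{S(u)C(u)},\qquad f(x)=-\log\Lambda(x)-\frac{2u^2}{|x|},\qquad h(x)=2C(u)\sqrt{\frac{\Lambda(x)}{1+\Lambda(x)}}.$$
These functions extend analytically through $0$, with values $1,-1,\sqrt2$. We will see that $-f'$ decreases strictly from $1/2$ to $0$ on $\mathbb R$. Let $c_k$ be the number of connected diagrams of size $k$.

**Theorem 2.** Suppose $m/n\to\infty$. Under $\mathbb U$:

* **(a)** Fix $k\ge2$ and let $m/n^{1+1/k}\to y\in[0,\infty]$. If $y=0$, then whp $L_2\ge k$. If $y=\infty$, then whp $L_2<k$. Otherwise whp $L_2\le k$, and the number of components of size $k$ is asymptotically Poisson with mean $2c_k(4y)^{-k}$.
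* **(b)** If $m/n^2\to-f'(x)$ with $x\in\mathbb R$, then the probability of connectedness tends to $e^{-\Lambda(x)}$. It tends to $0$ if $m=o(n^2)$, and to $1$ if $m\sim n^2/2$.

So $L_2$ is already bounded when $m\ge n^{1+\delta}$, for any $\delta>0$, which disproves the conjecture in [AP]. The scale $n^{3/2}$ is instead the threshold for $L_2\le1$.

**Theorem 3.** Put $\nu=n+\frac12$ and
$$\Psi_n(s)=n\log\frac{2\nu s}{1-e^{-s}}+\nu f(\nu s).$$
Suppose $m/n\to\infty$ and $m\le\binom n2-\varepsilon n$ for a fixed $\varepsilon>0$. For large $n$ the equation $-\Psi_n'(s)=m$ has a unique real solution $s$, and
$$T_{n,m}\sim\frac{e^{s/8}h(\nu s)}{\sqrt{2\pi\Psi_n''(s)}}\;e^{\Psi_n(s)+ms}.$$
If also $m=O(n^{3/2})$, then $T_{n,m}$ is asymptotic to the right side of (1) multiplied by $\exp\big((\pi^2-\pi^4/8)m^2/n^3\big)$.

In particular, (1) holds for $m=o(n^{3/2})$ and fails for $m\asymp n^{3/2}$.

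### Method and conventions

Let $T_n(q)=\sum_mT_{n,m}q^m$ and $q=e^{-s}$. Let $X=X_n$ be the number of crossings, and let $\mathbb P_q$ give each diagram of size $n$ probability $q^{X}/T_n(q)$. Conditioning $\mathbb P_q$ on $X=m$ gives $\mathbb U$.

The law $\mathbb P_q$ is tractable, and the difficulty lies in the conditioning. In Rubey's coordinates $\mathbb P_q$ becomes a Markov chain and $X$ an additive functional of it. This gives a bound on the characteristic function of $X$ that is uniform in $q$ (Lemma 4). That bound yields the enumeration and carries the limit laws over to $\mathbb U$.

We write $c$ for small positive constants, pass to subsequences freely, and put
$$\ell=\ell(n,s)=(|s|+1/n)^{-1}.$$

We use two classical facts [To, Ri, Fl]. The first is the Touchard–Riordan formula
$$(1-q)^nT_n(q)=\sum_{j\in\mathbb Z}(-1)^j\binom{2n}{n-j}q^{j(j+1)/2}. \tag{2}$$
The second is that $\sum_nT_n(q)z^n$ has a Stieltjes continued fraction with coefficients $[j]_q=1+q+\dots+q^{j-1}$. So $T_n(q)$ is a sum over Dyck paths of products of $n$ factors $[j]_q$. It is also a Stieltjes moment sequence, and hence log-convex in $n$.

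## 2. Crossings as north steps

Rubey [Ru, Theorem 1.3] gave a bijection between matchings of $[2n]$ and partially directed walks with $n$ east steps in the wedge $|y|\le x$, ending on its lower side. It sends nestings to north steps. The underlying identity was found by Janse van Rensburg, Prellberg and Rechnitzer (see [Ru]).

Nestings and crossings are equidistributed [KZ], and a walk is determined by the heights $y_i$ of its east steps. Therefore
$$T_n(q)=\sum_{y\in\mathbb Z^n,\ |y_i|\le i-1}q^{X(y)},\qquad X(y)=\sum_{i<n}(y_{i+1}-y_i)_+ . \tag{3}$$

**Lemma 4.** For every $B$ there is $c>0$ such that, for $|s|\le B$, $n\ge1/c$ and $|\varphi|\le\pi$,
$$\big|\mathbb E_q e^{\mathrm i\varphi X_n}\big|\le\exp\big(-cn\min(1,\ell^2\varphi^2)\big)+2e^{-cn}.$$

*Proof.* We work with a random $y$ weighted as in (3). Since $2X=y_n+\sum_i|y_{i+1}-y_i|$, its weight is
$$q^{y_n/2}\prod_i g(y_{i+1}-y_i),\qquad g(z)=q^{|z|/2}.$$
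Let $I$ be the set of $i\not\equiv n\pmod 2$ with $n/2+1\le i\le n-1$. For large $n$ we have $|I|\ge n/5$.

We condition on the $y_j$ with $j\notin I$, a device standard for Gibbs fields [DT]. The $y_i$ with $i\in I$ are then independent. Moreover, $X$ is a constant plus $\sum_{i\in I}D_i$, where $D_i$ is the distance from $y_i$ to the interval with endpoints $y_{i-1}$ and $y_{i+1}$.

*Step 1: many sites have neighbours of the same sign.* Call $i\in I$ *aligned* if $y_{i-1}y_{i+1}\ge0$. Given $y_{i+1}=b$ and $y_{i+2},\dots,y_n$, the probability that $y_{i-1}=a$ is proportional to an even function of $a$ times
$$k(a,b)=\sum_{|y|\le i-1}g(y-a)g(y-b).$$
Since $g(z)$ is monotone in $|z|$, for $ab\ge0$ we have
$$k(a,b)-k(-a,b)=\sum_{y=1}^{i-1}\big(g(y-a)-g(y+a)\big)\big(g(y-b)-g(y+b)\big)\ge0.$$
So, revealing the walk from right to left, each site is aligned with conditional probability at least $1/2$. Except with probability $e^{-cn}$, at least $n/20$ sites are aligned.

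*Step 2: for $s>0$, most sites have close neighbours.* We claim that $\mathbb P_q(X>4n\ell)\le(2/e)^n$. If $s\le1/n$, the event is empty. If $s>1/n$, then $s\ell\ge1/2$. The inequality $[j]_{\sqrt q}\le2[j]_q$ gives
$$\mathbb E_qe^{sX/2}=T_n(\sqrt q)/T_n(q)\le2^n,$$
and Markov's inequality proves the claim.

When $X\le4n\ell$, we have $\sum_{i\in I}|y_{i+1}-y_{i-1}|\le2X+n\le(B+9)n\ell$. Call $i$ *good* if it is aligned and, in case $s>0$, also satisfies $|y_{i+1}-y_{i-1}|\le40(B+9)\ell$. For either sign of $s$, at least $n/40$ sites are good except with probability $2e^{-cn}$.

*Step 3: a good site contributes a uniform part.* At an aligned site, $D_i$ has range $\{0,\dots,d\}$ with $n/2\le d\le2n$. Each positive value comes from one or two values of $y_i$. The value $0$ comes from at least one and at most $|y_{i+1}-y_{i-1}|+1$ values. Each value of $y_i$ has weight $q^{D_i}$.

Put $w=2+\lfloor\ell/4\rfloor$. Then $w\le d+1$, $w\asymp\ell$ and $|s|w=O(1)$. Also $\sum_{j=0}^{2n}e^{-|s|j}=O(\ell)$. Let $i$ be good.

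* If $s>0$, the total weight is $O(\ell)$, and each of the $w$ smallest values of $D_i$ has weight at least $c$.
* If $s\le0$, the total weight is $O(n+\ell q^d)$. This is $O(\ell q^d)$, because $n=\ell(1+n|s|)\le2\ell e^{|s|n/2}$. Each of the $w$ largest values has weight at least $cq^d$.

In both cases the conditional law of $D_i$ is at least $c$ times the uniform law on $w$ consecutive integers. Its characteristic function therefore has modulus at most
$$1-c\Big(1-\Big|\frac{\sin(w\varphi/2)}{w\sin(\varphi/2)}\Big|\Big)\le1-c'\min(1,\ell^2\varphi^2).$$
Multiplying over the good sites proves the lemma. ∎

## 3. Enumeration

Call a sequence $s=s_n$ *admissible* if it is bounded and $\limsup s_n\le0$. Write $x=\nu s$.

### The auxiliary functions

Differentiation gives, with $S=S(u)$ and $C=C(u)$,
$$f'(x)=-\frac1x+\frac{2u^2}{x|x|},\qquad x^2f''(x)=1-\frac2W,\qquad W=\frac{S^2}{u^2}+\frac{S}{uC}.$$
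We have $W>2$, which is Wilker's inequality. Indeed, $(SC^{-1/3})'=\frac23C^{2/3}+\frac13C^{-4/3}>1$, so $S^3>u^3C$, and the AM–GM inequality applies. A Taylor expansion gives $f''(0)=1/45$. Thus $f''>0$ everywhere.

The definitions also give $f''(x)\sim x^{-2}$ as $|x|\to\infty$, and
$$\begin{aligned}x\to+\infty:&\quad -f'\to0,&&\Lambda\sim x/2,&&h\sim2\pi/x;\\ x\to-\infty:&\quad -f'\to\tfrac12,&&\Lambda\sim2|x|e^{-|x|},&&h\sim\sqrt{2|x|}.\end{aligned} \tag{4}$$

Put $\mu=-\Psi_n'(s)$ and $\sigma^2=\Psi_n''(s)$. Explicitly,
$$\mu=\frac n{e^s-1}+\frac1{2s}-\frac{2u^2}{s|s|},\qquad \sigma^2=\frac n{4\sinh^2(s/2)}-\frac n{s^2}+\nu^3f''(x). \tag{5}$$
Let $s$ be admissible. If $x$ is bounded, then $\sigma^2\sim n^3f''(x)$. If $|x|\to\infty$, then $\sigma^2\sim n/(4\sinh^2(s/2))$. Hence $\sigma^2\asymp n\ell^2$, and
$$\Psi_n''(s')\sim\Psi_n''(s),\quad h(\nu s')\sim h(\nu s)\qquad\text{whenever }s'-s=o(1/\ell). \tag{6}$$

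**Lemma 5.** For admissible $s$, we have $T_n(q)\sim e^{s/8}h(x)e^{\Psi_n(s)}$.

*Proof.* For $s=0$ this is Stirling's formula. Otherwise we write (2) as a Gaussian integral, following [FN]. Let $U$ be centred normal with variance $|s|/4$. Then $q^{j(j+1)/2}e^{-s/8}$ equals $\mathbb Ee^{\mathrm i(2j+1)U}$ if $s>0$, and $\mathbb Ee^{(2j+1)U}$ if $s<0$. The binomial theorem and an integration by parts give
$$\Big(\frac{|1-q|}4\Big)^nT_n(q)=e^{s/8}\,\mathbb E\big[C(U)S(U)^{2n}\big]=\frac{4e^{s/8}}{|x|}\sqrt{\frac2{\pi|s|}}\int_0^\infty vS(v)^{2\nu}e^{-2v^2/|s|}\,dv.$$

Consider the phase $\phi(v)=2\nu\log S(v)-2v^2/|s|$, on $(0,\pi)$ if $s>0$ and on $(0,\infty)$ if $s<0$. It is concave, with $-\phi''(v)=2\nu/S(v)^2+4/|s|$. Its maximum is at $u$, where $-\phi''(u)=\beta:=4(1+\Lambda)/|s|$.

For $v-u=O(\beta^{-1/2})$ we claim that $v\sim u$ and $\phi''(v)\sim\phi''(u)$.

* If $s>0$ or $u\le1$, this follows from $\beta^{-1/2}\le S(u)/\sqrt{2\nu}$.
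* If $s<0$, $u>1$ and $s\to0$, it follows from $\beta^{-1/2}\le\sqrt{|s|}$.
* If $s<0$ stays away from $0$, then $u\asymp n$ and $2\nu/S(v)^2\to0$, which suffices.

Concavity gives an exponential bound on the tails in the variable $(v-u)\sqrt\beta$. So Laplace's method applies on the stated interval.

If $s>0$, the interval $[j\pi,(j+1)\pi]$ contributes at most $(j+1)\pi e^{-2\pi^2j^2/s}\int_0^\pi e^{\phi}$ in absolute value. The sum over $j\geq1$ is negligible, because $s\to0$ and $u\ge c\sqrt s$. Thus
$$\Big(\frac{|1-q|}4\Big)^nT_n(q)\sim e^{s/8}\frac{4u}{|x|\sqrt{1+\Lambda}}\,S(u)^{2\nu}e^{-2u^2/|s|}. \tag{7}$$
Substituting $S(u)^2=|x|/(2\Lambda)$ gives the lemma. ∎

**Proposition 6.** For admissible $s$, uniformly in $j\in\mathbb Z$,
$$\sigma\,\mathbb P_q(X_n=j)=(2\pi)^{-1/2}e^{-(j-\mu)^2/(2\sigma^2)}+o(1).$$

*Proof.* For fixed real $\theta$, apply Lemma 5 at $s$ and at $s-\theta/\sigma$. By (6),
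$$\mathbb E_qe^{\theta(X-\mu)/\sigma}\to e^{\theta^2/2}. \tag{8}$$
So $(X-\mu)/\sigma$ is asymptotically standard normal. Now use
$$\sigma\,\mathbb P_q(X=j)=\frac1{2\pi}\int_{-\pi\sigma}^{\pi\sigma}\mathbb E_qe^{\mathrm i\theta(X-j)/\sigma}\,d\theta .$$
By Lemma 4 and $\sigma^2\asymp n\ell^2$, the integrand has modulus at most $e^{-c\theta^2}+3e^{-cn}$. Since $\sigma=O(n^{3/2})$, dominated convergence finishes the proof. ∎

### Two consequences of Lemma 5

Treating $n$ as a real variable, we have
$$\partial_n\Psi_n(s)=\log\frac{2\nu s}{(1-q)\Lambda(x)}-\frac1{2\nu}.$$
Together with (4), this shows that for admissible $s$ and fixed $j$,
$$\frac{T_{n-j}(q)}{T_n(q)}=O\big((\Lambda/n)^j\big),\qquad\text{and}\qquad \frac{T_{n-j}(q)}{T_n(q)}\sim\Big(\frac\Lambda{2n}\Big)^j\ \text{ if }s\to0. \tag{9}$$

For $q<1$, put
$$\rho=\frac{1-q}4,\qquad \tau_k=\rho^kT_k(q),\qquad \kappa=(2\pi/s)^{3/2}e^{-\pi^2/(2s)},\qquad k_0=s^{-3}.$$
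The transformation law of Dedekind's eta function gives $\vartheta(q)\sim\kappa$ as $s\downarrow0$.

As $x\to\infty$ we have $u=\pi/2-\pi/x+O(x^{-2})$. So (7) yields
$$\tau_k\sim\pi^{-1/2}\kappa\,k^{-3/2}e^{\pi^2/(ks^2)}\qquad(s\downarrow0,\ ks^2\ge c). \tag{10}$$
Since this holds along all such sequences, it is uniform. For $k\ge k_0$ the last factor tends to $1$.

Next, $\tau_k\le4^{-k}\mathrm{Cat}_k$, because $[j]_q\le1/(1-q)$. Being bounded and log-convex, $\tau_k$ is nonincreasing. Also $\tau_k=O(s^k)$ for fixed $k$. Hence
$$\sum_{1\le k\le k_0}k\tau_k\le O(s)+k_0^2\tau_7=O(s). \tag{11}$$

### Proof of Theorem 3

By (5), $\mu=O(n)$ uniformly for $s\ge\delta>0$. For $s\le-B$, using $2u^2/s^2=\frac12\nu^2\coth^2u$, we get
$$\mu\ge\binom n2-\frac n{e^B-1}-\frac1{2B}.$$
So solutions of $\mu=m$ exist, and every sequence of solutions is admissible. The solution is unique for large $n$, since $\Psi_n''$ is eventually positive along every admissible sequence. The first formula now follows from $T_{n,m}=q^{-m}T_n(q)\mathbb P_q(X=m)$, Lemma 5 and Proposition 6.

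For the second, take instead $q=m/(m+n)$. Then $s\sim n/m$ and $\sigma\sim\sqrt n/s$, and (5) gives $(m-\mu)/\sigma=\pi^2/(2s\sqrt n)+o(1)$. Hence
$$\mathbb P_q(X=m)\sim\frac s{\sqrt{2\pi n}}\,e^{-\pi^4/(8ns^2)}.$$
Stirling's formula gives $\binom{n+m-1}mq^m(1-q)^n\sim s/\sqrt{2\pi n}$. Combining these with (10) proves the claim. ∎

### The choice of $s$

A graph on $n$ vertices that misses fewer than $n-1$ edges is connected. So in Theorems 1 and 2 we may assume $m\le\binom n2-n/2$. **From now on, when $m/n\to\infty$, $s$ is the solution of $\mu=m$.**

We have $m=-\nu^2f'(x)+O(n)$. If $m=o(n^2)$, then $x\to\infty$, $s\sim n/m$ and $\Lambda\sim n^2/(2m)$. In all cases $\Lambda=O(n^2/m)$.

If $s\ge n^{-1/4}$, then (5) gives $1/s=m/n+\frac12+o(1)$. Therefore
$$t_n:=\sqrt{8n}\,\kappa\sim\sqrt{8n}\,(2\pi m/n)^{3/2}e^{-\pi^2m/(2n)-\pi^2/4}. \tag{12}$$
In this range, $t_n$ tends to $\infty$, $t$ and $0$ in cases (a), (b) and (c) of Theorem 1 respectively. If $\pi^2m/(n\log n)\to\gamma$, then $\kappa=n^{-\gamma/2+o(1)}$.

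## 4. Above the window

A *closed arc of size $k$* is a set of $2k$ cyclically consecutive points that are matched among themselves. It is a union of components, and its complement is also closed. Call it *short* if $1\le k\le n/2$.

Each gap between consecutive endpoints of a component is closed. So two points in different components lie in complementary closed arcs, one of which is short. It follows that **all points lying in no short closed arc belong to one component**.

Under $\mathbb P_q$, a given arc of $2k$ points is closed with probability
$$b_k=T_k(q)T_{n-k}(q)/T_n(q).$$
By log-convexity, $b_k$ is nonincreasing for $k\le n/2$. Under $\mathbb U$ the probability is
$$b_k\,\frac{\mathbb P_q(X_k+X'_{n-k}=m)}{\mathbb P_q(X_n=m)}=O(b_k), \tag{13}$$
where $X_k$ and $X'_{n-k}$ are independent. The bound is uniform in $k\le n/2$, by Proposition 6 at sizes $n-k$ and $n$.

### Proof of Theorem 1(c)

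A given point lies in a short closed arc with probability $O(\sum_{k\le n/2}kb_k)$. It suffices to show that this sum tends to $0$.

If $s<n^{-1/4}$, then $\Lambda/n=O(n^{-1/4})$. By (9), the sum is at most $O(n^{-1/4})+n^2b_9=O(n^{-1/4})$.

If $s\ge n^{-1/4}$, then $b_k=\tau_k\tau_{n-k}/\tau_n=O(\tau_k)$ by (10). So (10) and (11) give
$$\sum_{k\le n/2}kb_k=O(s+\kappa\sqrt n), \tag{14}$$
which tends to $0$ by (12). ∎

### Proof of Theorem 2

First let $m\ge n^{1+\delta}$, so that $\Lambda/n=O(n^{-\delta})$. Fix $k\ge1$ and $J\ge k+1/\delta$. By (9), (13) and monotonicity, the expected number of short closed arcs of size at least $k$ is
$$O\Big(n\sum_{j=k}^{J}b_j+n^2b_J\Big)=O\big(n(\Lambda/n)^k\big). \tag{15}$$
Since $\Lambda/n=O(n/m)$, this proves both upper bounds on $L_2$ in (a). If $m\sim n^2/2$, then $\Lambda\to0$, and the case $k=1$ proves connectedness.

In the remaining cases $x$ is bounded below and $s\to0$. Let $N_k$ count the closed arcs of size $k$ that carry a connected diagram. Distinct such arcs are disjoint. There are $(1+o(1))(2n)^r$ ordered $r$-tuples of disjoint arcs of $2k$ points. So the $r$th factorial moment of $N_k$ under $\mathbb U$ is asymptotic to
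$$(2nc_k)^r\,\frac{T_{n-rk}(q)}{T_n(q)}\cdot\frac{\mathbb P_q(Y+X_{n-rk}=m)}{\mathbb P_q(X_n=m)},$$
where $Y$ is bounded and independent of $X_{n-rk}$.

The last ratio tends to $1$. Indeed, since $x$ is bounded below, replacing $s$ by $s-\theta/\sigma$ changes $\Lambda$ by a factor $1+o(1)$. By (9), the limit (8) then holds for $X_{n-rk}$ with the same $\mu$ and $\sigma$. So the proof of Proposition 6 applies to $X_{n-rk}$ with this normalisation.

The factorial moment is therefore asymptotic to $\lambda_k^r$, where
$$\lambda_k=2nc_k\big(\Lambda/(2n)\big)^k.$$
If $\lambda_k$ converges, $N_k$ is asymptotically Poisson. If $\lambda_k\to\infty$, then $N_k\to\infty$ in probability by Chebyshev's inequality.

For $m=o(n^2)$ we have $\lambda_k\sim2nc_k(n/(4m))^k$. When $0<y<\infty$, (15) shows that whp no short closed arc has size above $k$. Then $N_k$ is exactly the number of components of size $k$. This proves (a).

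Finally, $\lambda_1=\Lambda$, which tends to infinity if $m=o(n^2)$. If $x$ converges, (15) with $k=2$ shows that whp the diagram is connected exactly when $N_1=0$. This proves (b). ∎

## 5. The tree of components

A nonempty diagram consists of the component of its first point, of size $k$ say, with an arbitrary diagram inserted after each of that component's $2k$ endpoints [FN]. Crossings add under this decomposition.

Iterating, we encode a diagram of size $n$ by a plane tree with $2n+1$ vertices. A vertex with $2k$ children is decorated by a connected diagram of size $k$, and a leaf by the empty diagram. See [KM] for the analogous encoding of noncrossing partitions.

Let $0\le q<1$. Put $A(z)=\sum_k\tau_kz^k$ and $a=A(1)\in[1,2]$. Let $c_k(q)$ count connected diagrams by crossings, with $c_0(q)=1$. The decomposition gives $A(z)=\sum_kc_k(q)(\rho z)^kA(z)^{2k}$. Hence
$$p_k=c_k(q)\rho^ka^{2k-1}$$
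is the law of a random variable $\xi$, whose generating function $\Phi$ satisfies
$$\Phi\big(zA(z)^2/a^2\big)=A(z)/a\qquad(0\le z\le 1). \tag{16}$$

Take a Galton–Watson tree with offspring $2\xi$, and decorate its vertices independently with weights $q^{\text{crossings}}$. Write $\mathbb P$ for its law. A given diagram of size $n$ with $m$ crossings arises with probability $q^m\rho^n/a$.

These probabilities sum to $1$, so the tree is finite and $\mathbb E\xi\le1/2$. The size $\eta$ of the diagram satisfies $\mathbb P(\eta=n)=\tau_n/a$. Given $\eta=n$, the diagram has law $\mathbb P_q$. By (10) and (11), $a\to1$ as $s\downarrow0$.

**Lemma 7.** Uniformly in $0\le q<1$ and $k\geq0$,
$$\mathbb P(\xi\ge k)=O\Big(\exp\big(-c(1-q)^{3/2}\vartheta(q)^2k\big)\Big).$$

*Proof.* Define the entire function
$$G(\omega)=2\sum_{j\ge0}(-1)^jq^{j(j+1)/2}e^{-(2j+1)\omega}.$$
Let $z=\cosh^{-2}\omega$ with $\omega\ge0$. The generating function of the ballot numbers gives
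$$\sum_n\Big[\binom{2n}{n-j}-\binom{2n}{n-j-1}\Big](z/4)^n=2\cosh\omega\;e^{-(2j+1)\omega}.$$
Pairing $j$ with $-j-1$ in (2), we get $A(z)=G(\omega)\cosh\omega$. So $G(0)=a$, and (16) becomes
$$\Phi\big(G(\omega)^2/a^2\big)=G(\omega)\cosh\omega\,/a. \tag{17}$$

Jacobi's identity $\sum_{j\geq0}(-1)^j(2j+1)q^{j(j+1)/2}=\vartheta$ gives $G'(0)=-2\vartheta$. For $|\omega|\le\sqrt{1-q}$, termwise estimation gives $|G''(\omega)|\le M:=M_0(1-q)^{-3/2}$, with an absolute constant $M_0\ge1$.

Put $\omega_0=\vartheta/M$. On $[-\omega_0,\omega_0]$ we then have $-3\vartheta\le G'\le-\vartheta$. In particular,
$$w_0:=G(-\omega_0)^2/a^2\ge1+\vartheta^2/M,\qquad G(-\omega_0)\le5.$$
Since $GG'\ne0$ on $[-\omega_0,0]$, equation (17) continues $\Phi$ analytically along $[1,w_0]$. The coefficients of $\Phi$ are nonnegative, so by Pringsheim's theorem its series converges at $w_0$. By (17), $\Phi(w_0)=O(1)$. Markov's inequality finishes the proof. ∎

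**Lemma 8.** Let $s\downarrow0$ and $N\to\infty$, with $\sqrt{8N}\,\kappa\to t\in(0,\infty)$. Then for $\theta>0$,
$$2N\big(1-\mathbb Ee^{-\theta\eta/N}\big)\to t\sqrt{2\theta}.$$
Moreover, the measures $2Nv\,\mathbb P(\xi/N\in dv)$ converge vaguely on $(0,\infty)$ to $t(2\pi v)^{-1/2}e^{-t^2v/2}\,dv$.

*Proof.* The values $\eta\le k_0$ contribute $O(s)$ to the first expression, by (11). Since $k_0=o(N)$, (10) shows that the other values give a Riemann sum converging to
$$\frac t{\sqrt{2\pi}}\int_0^\infty(1-e^{-\theta v})v^{-3/2}\,dv=t\sqrt{2\theta}.$$

Put $z=e^{-\theta/N}$ in (16). The argument of $\Phi$ is then $\exp(-(\theta+t\sqrt{2\theta}+o(1))/N)$. By monotonicity, for every $\lambda>0$,
$$2N\big(1-\Phi(e^{-\lambda/N})\big)\to t\big(\sqrt{2\lambda+t^2}-t\big).$$
These functions of $\lambda$ are concave, so their derivatives converge to $t/\sqrt{2\lambda+t^2}$. The derivatives are the Laplace transforms of the stated measures, and the continuity theorem applies. ∎

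### Proof of Theorem 1(d)

If $m=O(n)$, take $q=m/(m+n)$. If $m/n\to\infty$, keep our choice of $s$. In both cases
$$\mathbb P(\eta=n,\ X=m)=T_{n,m}q^m\rho^n/a\ge n^{-O(1)}.$$
This follows from (1) in the first case, and from (10) and Proposition 6 in the second.

A tree with $\eta=n$ is built from the first $2n+1$ terms of an i.i.d. sequence of copies of $\xi$. So for every set $E$ of positive integers,
$$\mathbb U(\text{some component has size in }E)\le n^{O(1)}\,\mathbb P(\xi\in E), \tag{18}$$
$$\mathbb U(\text{no component has size in }E)\le n^{O(1)}e^{-2n\mathbb P(\xi\in E)}. \tag{19}$$

*The largest component.* By (18) and Lemma 7, whp
$$L_1=O\big((1-q)^{-3/2}\vartheta(q)^{-2}\log n\big).$$
This is $O(\log n)$ if $m=O(n)$, and $n^{\gamma+o(1)}$ in general.

For $0<\gamma<1$, take $N=\lceil\kappa^{-2}\rceil=n^{\gamma+o(1)}$. Lemma 8 gives $\mathbb P(\xi\ge N)\ge c/N$. By (19), whp $L_1\ge N$.

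*The second largest component.* Let $1<\gamma<2$, and let $\varepsilon>0$ be small. By (10) and (13), the expected number of short closed arcs of size at least $K\ge k_0$ is $O(n\kappa K^{-1/2})$. So whp $L_2\le n^{2-\gamma+\varepsilon}$.

Now let $N=\lfloor n^{2-\gamma-\varepsilon}\rfloor$, and apply (14) under $\mathbb P_q$ at sizes $j\in[N,2N]$. It shows that whp the component of the first point has size at least $j/2$. Hence
$$\mathbb P(N/2\le\xi\le2N)\ge(1-o(1))\,\mathbb P(N\le\eta\le2N)\ge c\kappa N^{-1/2}=n^{-1+\varepsilon/2+o(1)}.$$
By (19), whp some component has size in $[N/2,2N]$. By part (c), it is not the largest. ∎

## 6. The critical window

By part (d), it remains to prove (a) and (b) of Theorem 1 when $\pi^2m/(n\log n)\to1$. We assume this from now on. Then $s\asymp1/\log n$, $\kappa=n^{-1/2+o(1)}$ and $k_0\asymp\log^3n$.

### Size-biased components

Let $K_1,K_2,\dots$ be the component sizes in size-biased order, padded with zeros. Thus each successive component is that of a uniformly chosen remaining chord. Let $H_d$ be a sum of $d$ independent copies of $\eta$, that is, the total size of a forest of $d$ independent decorated trees.

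The cycle lemma [Pi, §6.1] gives
$$\mathbb P(H_d=j)=\frac d{d+2j}\,\mathbb P(\xi_1+\dots+\xi_{d+2j}=j).$$
It also shows that the multiset of decorations has the same conditional law on these two events.

Fix $r$, and let $k_1,\dots,k_r\ge1$ have sum $k\le n$. Put $d=2k+1-r$. Apply the cycle lemma to the whole tree, choose $r$ of its $2n+1$ vertices in order, and apply the lemma again to the remaining vertices. This gives
$$\mathbb P_q(K_1=k_1,\dots,K_r=k_r)=\frac{\mathbb P(H_d=n-k)}{d\,\mathbb P(\eta=n)}\prod_{i=1}^r\frac{(2n+1-i)\,k_i\,p_{k_i}}{n-k_1-\dots-k_{i-1}}. \tag{20}$$
On this event, the remaining decorations are distributed as those of a forest conditioned on $H_d=n-k$. They are independent of the $r$ chosen decorations.

### Local estimates for $H_d$

For $0<|\varphi|\le\pi$, put $J=\lceil\max(k_0,2\pi/|\varphi|)\rceil$. Then $\sum_{J\le j<2J}(1-\cos j\varphi)\ge J/2$. So by (10),
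$$1-|\mathbb Ee^{\mathrm i\varphi\eta}|^2\ge\mathbb P(\eta=0)\sum_j\mathbb P(\eta=j)(1-\cos j\varphi)\ge c\kappa\min\big(|\varphi|^{1/2},s^{3/2}\big).$$
For $d\ge\varepsilon n$ it follows that
$$|\mathbb Ee^{\mathrm i\varphi H_d}|\le e^{-cn\kappa|\varphi|^{1/2}}+e^{-n^{1/3}},\qquad \max_j\mathbb P(H_d=j)=O\big((n\kappa)^{-2}\big). \tag{21}$$

### Limits under $\mathbb P_q$

*Suppose $t_n\to\infty$.* We use (20) with $r=1$, together with (10), (21) and $\mathbb P(\xi>\varepsilon n)=O(1/n)$. This gives
$$\mathbb P_q(K_1>\varepsilon n)=O\Big(\frac1n\cdot\frac1{(n\kappa)^2}\cdot\frac{n^{3/2}}\kappa\Big)=O(t_n^{-3})\to0. \tag{22}$$

*Suppose $t_n\to t\in(0,\infty)$.* Let $d\sim2zn$ with $z>0$. By Lemma 8, $H_d/n$ converges to the stable law with Laplace transform $e^{-zt\sqrt{2\theta}}$. Its density is
$$zt(2\pi)^{-1/2}v^{-3/2}e^{-z^2t^2/(2v)}.$$
By (21) and Fourier inversion, $n\mathbb P(H_d=j)$ equals this density at $v=j/n$, up to a uniform error $o(1)$. Also $\mathbb P(\eta=n)\sim t/(\sqrt{8\pi}\,n^2)$ by (10).

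So when $k/n\to z\in(0,1)$, the first factor in (20) tends to $(1-z)^{-3/2}e^{-z^2t^2/(2(1-z))}$. Apply Lemma 8 to the product in (20), and write $z_i=v_1+\dots+v_i$. On the open simplex $\{v_i>0,\ z_r<1\}$, the law of $(K_1,\dots,K_r)/n$ converges vaguely to the density
$$(1-z_r)^{-3/2}\exp\Big(-\frac{t^2z_r}{2(1-z_r)}\Big)\prod_{i=1}^r\frac t{\sqrt{2\pi v_i}\,(1-z_{i-1})}.$$
The substitution $t^2z_i/(1-z_i)=Z_1^2+\dots+Z_i^2$ identifies this as the density of $(V_1(t),\dots,V_r(t))$. It has total mass $1$, so
$$(K_1,\dots,K_r)/n\ \Rightarrow\ (V_1(t),\dots,V_r(t))\quad\text{under }\mathbb P_q. \tag{23}$$
The same proof applies with $s$ replaced by $s-\theta/\sigma$ for fixed $\theta$, since this changes $1/s$ by $o(1)$.

### Conditioning on the number of crossings

We now apply the wedge-walk bound to the diagrams that remain after the chosen components are removed.

**Lemma 9.** Fix $r$ and $\delta>0$. Let $F\in[0,1]$ be a function of $K_1,\dots,K_r$ that vanishes unless $K_1+\dots+K_r\le(1-\delta)n$. Then, uniformly for $|\varphi|\le\pi$,
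$$\big|\mathbb E_q[Fe^{\mathrm i\varphi X}]\big|\le\exp\big(-cn\min(1,\ell^2\varphi^2)\big)+O(n^{-2}).$$

*Proof.* Use the forest described after (20). It has at most $2n$ trees, of total size at least $\delta n$. Call it *bad* if its trees of size at most $k_0$ have total size more than $\delta n/2$.

For an unconditioned forest, the mean of this total is $O(ns)=o(n)$ by (11). By Hoeffding's inequality, such a forest is bad with probability at most $e^{-cn/k_0^2}$. The factors in (20) other than $\mathbb P(H_d=n-k)$ sum to at most $(2n)^r/\mathbb P(\eta=n)=n^{O(1)}$. So bad forests contribute $O(n^{-2})$.

Otherwise, condition also on the sizes of the trees. They then encode independent diagrams, each with law $\mathbb P_q$, and their crossing numbers are independent summands of $X$.

Apply Lemma 4 to each tree of size $j>k_0$. For these, $\ell(j,s)\asymp1/s\asymp\ell(n,s)$, and their sizes sum to at least $\delta n/2$. The main terms multiply to the stated bound. The additive errors sum to $O(ne^{-ck_0})=O(n^{-2})$. ∎

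Let $F$ be as in Lemma 9, and suppose that for some constant $\bar F$,
$$\mathbb E_q\big[Fe^{\mathrm i\theta(X-m)/\sigma}\big]\to \bar F\,e^{-\theta^2/2}\quad\text{for all real }\theta. \tag{24}$$
Since $\sigma=O(\sqrt n\log n)$, Fourier inversion and Lemma 9 give $\sigma\,\mathbb E_q[F\mathbf 1_{X=m}]\to \bar F/\sqrt{2\pi}$. Dividing by $\sigma\,\mathbb P_q(X=m)\to1/\sqrt{2\pi}$, we find that the mean of $F$ under $\mathbb U$ tends to $\bar F$.

### Proof of Theorem 1(a)

Take $F=\mathbf 1\{K_1\le\varepsilon n\}$ with $0<\varepsilon<1$. By (22) and (8), condition (24) holds with $\bar F=1$. Therefore
$$\varepsilon\,\mathbb U(L_1>\varepsilon n)\le\mathbb U(K_1>\varepsilon n)\to0.\qquad∎$$

### Proof of Theorem 1(b)

Take $F=F_0(K_1/n,\dots,K_r/n)$, where $F_0$ is continuous, takes values in $[0,1]$, and has compact support in the open simplex. Put $\bar F=\mathbb EF_0(V_1(t),\dots,V_r(t))$.

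For real $\theta$, let $q'=qe^{\theta/\sigma}$. By (8), and (23) at $q'$,
$$\mathbb E_q\big[Fe^{\theta(X-m)/\sigma}\big]=\mathbb E_{q'}[F]\cdot\mathbb E_qe^{\theta(X-m)/\sigma}\to\bar F\,e^{\theta^2/2}.$$
The continuity theorem for moment generating functions, applied to the measure weighted by $F$, gives (24). Hence (23) also holds under $\mathbb U$, for every $r$.

The sequences $(K_i/n)$ and $(V_i(t))$ are nonnegative and sum to $1$. So finite-dimensional convergence implies convergence in law in $\ell^1$. Decreasing rearrangement is continuous in $\ell^1$, which completes the proof. ∎
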